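# Dissipative Evolutions in Metric Spaces via Jensen's Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conger, Hoffmann and Savaré solved evolution variational inequalities (EVI) driven by a dissipative bifunction $b$ under a barycentric convexity condition. That condition ties $b$ to the squared distance and forces nonnegative curvature. We show that no separate assumption on the distance is needed: $b$ generates a flow as soon as each frozen energy $b(\cdot,x)$ has an EVI gradient flow. We also characterize the latter property. A lower semicontinuous functional on a complete metric space has an EVI gradient flow if and only if it satisfies Jensen's inequality at approximate barycenters of finitely supported measures. In particular, $\mathrm{BCD}(K,\infty)$ implies $\mathrm{RCD}(K,\infty)$. For the variational movement scheme, we show that two-point convexity suffices, with the optimal threshold on the time step and an explicit error bound.

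## 1 Introduction

Let $(X,d)$ be a complete metric space, let $D\subset X$ be nonempty, and write $q(x,y):=\frac12d^2(x,y)$. The gradient flow of a functional $\varphi$ can be described by bounding the derivative of $q(\mathsf x(t),y)$ in terms of $\varphi(y)-\varphi(\mathsf x(t))$ [AGS]. Conger, Hoffmann and Savaré [CHS] replaced this difference by a bifunction $b:D\times D\to\mathbb R$:

$$\frac{d}{dt}q(\mathsf x(t),y)+\kappa\,q(\mathsf x(t),y)\le b(y,\mathsf x(t))\qquad\text{for every }y\in D\text{ and a.e. }t>0.\tag{EVI}$$

Their formulation includes monotone evolutions, min-max flows and coupled multispecies systems.

**The driving bifunctions.** An *energy* is a lower semicontinuous function $X\to(-\infty,+\infty]$ that is finite exactly on $D$. Throughout the paper we keep the two structural assumptions of [CHS].

- **(A1)** $b(x,x)=0$ and $b(x,y)+b(y,x)\le\eta\,d^2(x,y)$ for all $x,y\in D$.
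- **(A2)** For each $x\in D$, the function $b(\cdot,x)$, extended by $+\infty$, is an energy. We call it a *frozen energy*.

Condition (A2) says that the sublevels are complete, so there is no loss in assuming $X$ complete. We set $\lambda:=\eta-\kappa$ and $b^\kappa:=b-\kappa q$.

**The barycentric hypothesis.** The main result of [CHS] (Theorem 5.19, stated informally as Theorem 1.1) needs three more hypotheses. First, for each base point $\bar x$, every finite family of points has a continuous interpolation along which $q(\bar x,\cdot)$ and all frozen energies satisfy the many-point convexity inequalities of Hilbert space. Second, $b(y,\cdot)$ is upper semicontinuous along the two-point interpolations. Third, it is upper semicontinuous along sequences of bounded slope.

The first hypothesis is a curvature restriction. Since $q\ge0$, it implies

$$\sum_{j,k}\alpha_j\alpha_k\,d^2(x_j,x_k)\le2\sum_j\alpha_j\,d^2(\bar x,x_j)$$

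for all probability vectors $\alpha$. In geodesic spaces this characterizes nonnegative curvature [St]. It fails for the three ends and the center of a unit tripod, where it reads $8/3\le2$, and it fails in the hyperbolic plane. So, contrary to [CHS, Example 3], nonpositively curved spaces are in general not covered.

**Jensen's inequality.** We replace that hypothesis by a condition on one energy at a time. Let $\mathcal P_f$ be the set of finitely supported probability measures on $D$, and put $Q_\nu(x):=\int q(z,x)\,d\nu(z)$.

**Definition 1.1.** An energy $\varphi$ is *$\kappa$-Jensen* if for every $\nu\in\mathcal P_f$ and $\varepsilon>0$ there is $x\in D$ such that

$$Q_\nu(x)\le\inf_DQ_\nu+\varepsilon,\qquad\varphi(x)+\kappa Q_\nu(x)\le\int\varphi\,d\nu+\varepsilon .$$

**Solutions and slopes.** A *strong solution* is a locally absolutely continuous curve $[0,\infty)\to D$ satisfying (EVI). A *weak dual solution* is a continuous curve $\mathsf x:[0,\infty)\to\overline D$ such that

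$$q(\mathsf x(t),y)-q(\mathsf x(s),y)+\int_s^tb^\kappa(\mathsf x(r),y)\,dr\le2\lambda\int_s^tq(\mathsf x(r),y)\,dr\tag{1.1}$$

for all $0\le s\le t$ and $y\in D$. This is the dual formulation of [CHS, Section 5.2], tested against all of $D$. Weak dual solutions lie in $D$ at almost every time. By (A1), strong solutions are weak dual solutions.

For $b_\varphi(y,x):=\varphi(y)-\varphi(x)$ and $\eta=0$, inequality (1.1) is the usual integral form of the gradient flow EVI [MS, Section 3]. We say that $\varphi$ *generates an $\mathrm{EVI}_\kappa$ flow* if a solution starts from every point of $D$.

The slope and the dual slope of $b$ are

$$\Delta(x):=\limsup_{D\ni y\to x}\frac{b(y,x)_-}{d(x,y)},\qquad\hat\Delta(x):=\limsup_{D\ni y\to x}\frac{b(x,y)_+}{d(x,y)},$$

both set to $0$ at isolated points. By (A1), $\hat\Delta\le\Delta$. Passing from (1.1) to (EVI) requires some continuity in the second variable (Example 5.7). We use any one of the following conditions.

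- **(U)** Each $b(y,\cdot)$ is upper semicontinuous on $D$.
- **(G)** For all $x,y\in D$ there is a geodesic $(z_\theta)_{\theta\in[0,1]}$ in $D$ from $x$ to $y$ with $\limsup_{\theta\downarrow0}b(y,z_\theta)\le b(y,x)$.
- **(M)** $\Delta=\hat\Delta$ on $D$.

### 1.1 Contributions

**Theorem 1.2 (Gradient flows).** *An energy generates an $\mathrm{EVI}_\kappa$ flow if and only if it is $\kappa$-Jensen.*

**Theorem 1.3 (Well-posedness).** *Suppose that every frozen energy is $\kappa$-Jensen or, equivalently, generates an $\mathrm{EVI}_\kappa$ flow.*

1. *Exactly one weak dual solution starts from each $x_0\in\overline D$. Any two of them satisfy*
$$d(\mathsf x(t),\mathsf y(t))\le e^{\lambda t}d(\mathsf x(0),\mathsf y(0)).\tag{1.2}$$
2. *Under (U) or (G), all these curves satisfy (EVI).*
3. *If $x_0\in D$ and $\Delta(x_0)<\infty$, the solution stays in $D$ and is locally Lipschitz, with speed at most $e^{\lambda t}\Delta(x_0)$. Under any of (U), (G), (M), it is the unique strong solution.*

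For $b=b_\varphi$ the hypothesis of Theorem 1.3 is necessary. The frozen energies need not be convex along common curves, and part 1 assumes no continuity of $b(y,\cdot)$.

The variational movement scheme of [CHS] with step $\tau$ asks for $X_n\in D$ such that

$$\tfrac1\tau\big(q(X_{n-1},y)-q(X_{n-1},X_n)\big)+b(y,X_n)\ge0\qquad\text{for all }y\in D.\tag{VMS}$$

To solve it we keep only the two-point part of the first two hypotheses above, and we drop the third.

- **(C)** For all $\bar x,x,y\in D$ there are points $z_\theta\in D$, $0<\theta<1$, such that $z_\theta\to x$ and $\limsup b(y,z_\theta)\le b(y,x)$ as $\theta\downarrow0$, and for every $w\in D$,
$$\begin{aligned}q(\bar x,z_\theta)&\le(1-\theta)q(\bar x,x)+\theta q(\bar x,y)-\theta(1-\theta)q(x,y),\\ b(z_\theta,w)&\le(1-\theta)b(x,w)+\theta b(y,w)-\kappa\theta(1-\theta)q(x,y).\end{aligned}$$

**Theorem 1.4 (The scheme).** *Under (C), the frozen energies are $\kappa$-Jensen and (M) holds. If*

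$$\tau^{-1}+\kappa>\eta_+,$$

*then (VMS) has a unique solution from every $X_0=x_0\in D$. If moreover $\Delta(x_0)<\infty$ and $T=N\tau$, the strong solution from $x_0$ satisfies*

$$d(X_N,\mathsf x(T))\le e^{\lambda_+T}(1-\lambda_+\tau)^{-N}\sqrt{T\tau}\;\Delta(x_0).\tag{1.3}$$

Together, Theorems 1.3 and 1.4 contain [CHS, Theorem 5.19], which requires $\tau^{-1}+\kappa>2\eta_+$. The threshold $\eta_+$ is optimal (Example 4.1).

### 1.2 Related Literature

**Dissipative evolutions.** The closest work is [CHS]. Two-point convexity was known to suffice for antisymmetric $b$ [CHS, Theorem 5.20]; see also Isobe and Shimoyama [IS] for min-max flows. In Hadamard spaces, resolvents of monotone bifunctions are studied in [KC], and semigroups are constructed under a surjectivity assumption in [CKK].

**Gradient flows and barycenters.** Known sufficient conditions for EVI gradient flows use convexity of the squared distance [AGS], curvature bounds [GN], approximation [MS2], or a splitting of the squared distance [La]. Daneri and Savaré [DS] showed that an EVI flow implies geodesic convexity. Han, Liu and Zhu [HLZ] extended this to Jensen's inequality at barycenters, which is essentially the "only if" part of Theorem 1.2. For the entropy, Han and Liu [HL] proved a converse in finite dimension, using the tangent structure of doubling spaces with a Poincaré inequality.

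**Methods.** Section 3 uses Fan's convexlike minimax argument [Fa], Minty's trick, and an averaging device similar to "be the leader" in online learning [KV]. Estimate (1.3) has the form of Kobayashi's bound [Ko]. Constructing a measure-valued solution and then proving that it is concentrated follows DiPerna's strategy [Di]. The selection in Proposition 5.5 is in the spirit of [BB, Ko], and Lemma 5.6 is related to the error analysis of minimizing movements in [MS].

### 1.3 Plan of the paper

Section 2 collects elementary tools. Sections 3 and 4 treat equilibrium problems and the scheme. Section 5, which is independent of those two sections, proves Theorems 1.2 and 1.3. It uses Jensen's inequality twice: to produce measure-valued solutions by duality, and to show that their variance cannot grow from zero. Section 6 gives applications, and Appendix A proves a Cauchy criterion.

## 2 Preliminaries

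We repeatedly use (A1) in the form

$$b^\kappa(x,y)+b^\kappa(y,x)\le2\lambda\,q(x,y).\tag{2.1}$$

### 2.1 Lower bounds

**Lemma 2.1.** *If $\varphi$ is $\kappa$-Jensen and $x\in D$, then $\varphi\ge-K(1+q(\cdot,x))$ for some $K$.*

*Proof.* Choose $r>0$ with $\varphi\ge\varphi(x)-1$ on $\{q(\cdot,x)\le r\}$. For $y\in D$, let $\theta=r/(4r+4q(x,y))$ and $\nu=(1-\theta)\delta_x+\theta\delta_y$. Then $\inf Q_\nu\le r/4$. Definition 1.1 with $\varepsilon=r/4$ gives a point $z$ with $Q_\nu(z)\le r/2$. Hence $q(z,x)\le r$, and

$$\varphi(x)-1\le\varphi(z)\le\varphi(x)+\theta(\varphi(y)-\varphi(x))+|\kappa|r/2+r/4 .$$

Subtract $\varphi(x)$ and divide by $\theta$. ∎

So if the frozen energies are $\kappa$-Jensen, the following holds.

- **(Q)** For each $y\in D$ there is $K_y>0$ with $b^\kappa(z,y)-2\lambda q(z,y)\ge-K_y(1+q(z,y))$ for all $z\in D$.

By (2.1), condition (Q) also gives $b^\kappa(y,z)\le K_y(1+q(z,y))$.

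### 2.2 Convexlike functions

An *interpolation* assigns points $z_\theta\in D$, $0<\theta<1$, to each ordered pair $x,y\in D$. A function $\psi:D\to\mathbb R$ is *$\xi$-convexlike* along it if

$$\psi(z_\theta)\le(1-\theta)\psi(x)+\theta\psi(y)-\xi\theta(1-\theta)q(x,y).$$

If $p$ minimizes such a function, then taking $x=p$ and letting $\theta\downarrow0$ gives

$$\psi\ge\psi(p)+\xi\,q(\cdot,p).\tag{2.2}$$

A minimizer exists when $\xi>0$ and $\psi$ is an energy bounded from below. Indeed, the choice $\theta=1/2$ shows that minimizing sequences are Cauchy.

### 2.3 Moment pairs

For $\nu\in\mathcal P_f$ put $C_\nu(x):=\int b^\kappa(z,x)\,d\nu(z)$. A *moment pair* is a pair $(Q,C)$ of real functions on $D$ in the closure of $\{(Q_\nu,C_\nu):\nu\in\mathcal P_f\}$ for the topology of pointwise convergence. This closure is our substitute for compactness.

By Minkowski's inequality, $\ell:=\sqrt{2Q}$ satisfies

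$$|\ell(y)-\ell(z)|\le d(y,z),\qquad|\ell(y)-d(y,z)|\le\ell(z).\tag{2.3}$$

Thus $Q$ extends continuously to $\overline D$ and has bounded sublevels. Pointwise convergence of the functions $Q_\nu$ is uniform on compact subsets of $\overline D$.

If a function $\ell$ satisfies (2.3) and $\inf\ell=0$, then its minimizing sequences are Cauchy. Hence $\ell=d(x,\cdot)$ for some $x\in\overline D$.

Jensen's inequality has the following counterpart for bifunctions.

- **(J)** For every moment pair $(Q,C)$ and $\varepsilon>0$ there is $x\in D$ with $Q(x)\le\inf Q+\varepsilon$ and $C(x)\ge-\varepsilon$.

We write **(J₀)** for the same condition restricted to the pairs $(Q_\nu,C_\nu)$. An energy $\varphi$ is $\kappa$-Jensen exactly when $b_\varphi$ satisfies (J₀).

## 3 Equilibrium problems

**Theorem 3.1.** *Let $a:D\times D\to\mathbb R$ satisfy (A1) and (A2), with each $a(\cdot,w)$ bounded from below. Suppose that all the functions $a(\cdot,w)$ are $\xi$-convexlike along one interpolation, and that*

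$$z_\theta\to x,\qquad\limsup a(y,z_\theta)\le a(y,x)\qquad\text{as }\theta\downarrow0.\tag{3.1}$$

*If $\xi>\eta_+$, there is a unique $x\in D$ with $a(\cdot,x)\ge0$. It satisfies $a(\cdot,x)\ge\xi q(\cdot,x)$.*

The lower bound is needed. On $\mathbb R$, the bifunction $a(y,x)=y-x$ meets the other hypotheses with $z_\theta=(1-\theta)x+\theta y-\xi\theta(1-\theta)q(x,y)$.

*Proof.* We may assume $\eta\ge0$. The last assertion is (2.2). Together with (A1), it gives $\xi q(x,x')\le\eta q(x,x')$ for any two solutions, which proves uniqueness. For existence we use the inequality

$$0=a(z_\theta,z_\theta)\le(1-\theta)a(x,z_\theta)+\theta a(y,z_\theta).\tag{3.2}$$

**Step 1. Existence when $\xi\ge4\eta$.** For nonempty finite $\Omega\subset D$, the function $\max_{w\in\Omega}a(\cdot,w)$ is $\xi$-convexlike. Let $p_\Omega$ be its minimizer and $m_\Omega$ its minimum. The set

$$\{v\in\mathbb R^\Omega:\text{there is }y\in D\text{ with }v_w\ge a(y,w)\text{ for all }w\in\Omega\}$$

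is convex and misses $(-\infty,m_\Omega)^\Omega$. Separation gives a probability $\nu$ on $\Omega$ with $f:=\int a(\cdot,w)\,d\nu(w)\ge m_\Omega$ on $D$. Hence

$$m_\Omega\le\tfrac12f(y)+\tfrac12f(y')-\tfrac\xi4q(y,y')\qquad\text{for all }y,y'\in D.$$

Integrating against $\nu\otimes\nu$ and using (A1), we get $m_\Omega\le(\eta-\xi/4)\iint q\,d\nu\,d\nu\le0$.

For $\Omega\subset\Omega'$, (2.2) gives $\xi q(p_\Omega,p_{\Omega'})\le m_{\Omega'}-m_\Omega$. So $(p_\Omega)$ is a Cauchy net. By (A2), its limit $x$ lies in $D$ and satisfies $a(x,\cdot)\le0$. Now (3.2) and (3.1) give $a(\cdot,x)\ge0$.

**Step 2. An iteration for $\xi>\eta$.** Fix $o\in D$ and let $\psi_0:=a(\cdot,o)-\inf a(\cdot,o)$. Given a $\xi$-convexlike energy $\psi_{n-1}\ge0$, put

$$a_n(y,x):=\tfrac34\big(\psi_{n-1}(y)-\psi_{n-1}(x)\big)+\tfrac14a(y,x).$$

This bifunction satisfies our hypotheses with $\eta/4$ in place of $\eta$. Step 1 gives $p_n\in D$ such that $\psi_n:=a_n(\cdot,p_n)\ge\xi q(\cdot,p_n)$.

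We have $a(\cdot,p_n)\ge4\psi_n-3\psi_{n-1}$. Summing over $n$, the measures $\nu_N:=\frac1N\sum_{n=1}^N\delta_{p_n}$ satisfy

$$\int a(y,p)\,d\nu_N(p)\ge\xi Q_{\nu_N}(y)-\tfrac3N\psi_0(y).\tag{3.3}$$

Put $I_{NM}:=\iint q\,d\nu_N\,d\nu_M$ and $k_N:=\int\psi_0\,d\nu_N$. Integrate (3.3) against $\nu_M$, exchange $N$ and $M$, and add. By (A1),

$$2(\xi-\eta)I_{NM}\le3k_M/N+3k_N/M .$$

On the other hand, (A1) and (3.3) at $y=o$ give

$$k_N\le2\eta Q_{\nu_N}(o)+4\psi_0(o)\le4\eta I_{NM}+4\eta Q_{\nu_M}(o)+4\psi_0(o).$$

Fixing $M\ge12\eta/(\xi-\eta)$ in these two inequalities shows that $(k_N)$ is bounded. Therefore $I_{NM}\to0$ as $N,M\to\infty$.

The functions $\ell_N:=\sqrt{2Q_{\nu_N}}$ satisfy $\sup|\ell_N-\ell_M|\le\sqrt{2I_{NM}}$ and $\inf\ell_N\le\sqrt{2I_{NN}}$. By Section 2.3, they converge uniformly to $d(x,\cdot)$ for some $x\in\overline D$. In particular $\nu_N\to\delta_x$ weakly.

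**Step 3. The limit is a solution.** Let $\psi(y):=\limsup_N\int a(y,p)\,d\nu_N(p)$. By (3.3), (A1), and the lower semicontinuity and lower bound of $a(\cdot,y)$,

$$\xi q(x,y)\le\psi(y)\le2\eta q(x,y)-a(x,y).$$

So $x\in D$ and $a(x,\cdot)\le\xi q(x,\cdot)$. Moreover, $\psi$ belongs to the class $\mathcal H$ of $\xi$-convexlike functions $D\to[0,\infty)$ that vanish at $x$.

For any $\chi\in\mathcal H$, inequality (2.2) gives, along the interpolation from $x$ to $y$,

$$a(x,z_\theta)\le\xi q(x,z_\theta)\le\chi(z_\theta)\le\theta\chi(y).$$

By (3.2) and (3.1), $\chi(y)+a(y,x)\ge0$. Thus $\frac12(\chi+a(\cdot,x))\in\mathcal H$. Iterating from $\psi$ gives $2^{-k}\psi+(1-2^{-k})a(\cdot,x)\ge0$ for every $k$, and we let $k\to\infty$. ∎

## 4 Variational Movement Scheme (VMS)

*Proof of Theorem 1.4.*

**Step 1. Slopes and lower bounds.** With $\bar x=x$, condition (C) gives $d(x,z_\theta)\le\theta d(x,y)$. Take $w=z_\theta$ in (C), divide by $\theta$, and let $\theta\downarrow0$. This yields

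$$b^\kappa(y,x)\ge-\hat\Delta(x)\,d(x,y)\qquad(y\neq x),\tag{4.1}$$

which proves (M).

Next choose $r>0$ with $b(\cdot,x)\ge-1$ on the ball of radius $r$ about $x$. Taking $w=\bar x=x$ and $\theta=r/(r+d(x,y))$ in (C) gives

$$b(y,x)\ge\kappa q(x,y)-K(1+d(x,y))$$

with $K=K(x)$. So whenever $\xi:=\tau^{-1}+\kappa>0$, the function $b(\cdot,w)+\tau^{-1}q(\bar x,\cdot)$ is a $\xi$-convexlike energy bounded from below.

**Step 2. Jensen's inequality.** Let $\varphi=b(\cdot,w)$, let $\nu\in\mathcal P_f$, and let $\tau$ be small. Choose $\bar x\in D$ with $Q_\nu(\bar x)\le\inf Q_\nu+\tau^2$, and let $p$ minimize $\varphi+\tau^{-1}q(\bar x,\cdot)$. Integrating (2.2) against $\nu$ gives

$$\varphi(p)+\kappa Q_\nu(p)+\tau^{-1}\big(Q_\nu(p)-\inf Q_\nu\big)\le\int\varphi\,d\nu+\tau .$$

Since $\varphi\ge-K'(1+Q_\nu)$ for some $K'$, this forces $Q_\nu(p)\to\inf Q_\nu$ as $\tau\downarrow0$. So $\varphi$ is $\kappa$-Jensen.

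**Step 3. Solvability.** Let $\xi>\eta_+$. Apply Theorem 3.1 to

$$a(y,x)=\tau^{-1}\big(q(X_{n-1},y)-q(X_{n-1},x)\big)+b(y,x).$$

It gives a unique $X_n$, which satisfies the discrete EVI

$$q(X_n,y)-q(X_{n-1},y)+q(X_n,X_{n-1})\le\tau\,b^\kappa(y,X_n)\qquad(y\in D).\tag{4.2}$$

**Step 4. The error.** Put $d_n:=d(X_n,X_{n-1})$ and $d_0:=\tau\Delta(x_0)$. By (4.2) and the triangle inequality, or by (4.1) when $n=0$,

$$\tau b^\kappa(y,X_n)\ge-d_n\,d(X_n,y).$$

Taking $y=X_{n-1}$ in (4.2) and using (2.1) therefore gives $d_n^2\le\lambda\tau d_n^2+d_nd_{n-1}$. Hence $d_n\le\tau L$ for $n\le N$, where $L:=(1-\lambda_+\tau)^{-N}\Delta(x_0)$. By Theorem 1.3, the strong solution $\mathsf x$ is $L$-Lipschitz on $[0,T]$.

Define

$$f_n(t):=q(X_n,\mathsf x(t)),\qquad g_n(t):=\tfrac12L^2e^{2\lambda_+t}\big[(n\tau-t)^2+\tau t\big].$$

By (EVI), (4.2) and (2.1), almost everywhere on $[0,T]$,

$$f_n'+\tau^{-1}(f_n-f_{n-1})\le2\lambda_+f_n .$$

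The functions $g_n$ satisfy the same relation with equality. Also $f_0\le g_0$ and $f_n(0)\le g_n(0)$. Induction on $n$ and Gronwall's lemma give $f_n\le g_n$. At $n=N$ and $t=T$, this is (1.3). ∎

**Example 4.1 (The threshold is optimal).** On $\mathbb R$, let $b(y,x)=\frac\kappa2(y-x)^2-\lambda x(y-x)$. It satisfies (A1), (A2) and (C). A step from $\bar x$ asks for $x$ such that

$$\tfrac\xi2(y-x)^2+\big[(\xi-\eta)x-\bar x/\tau\big](y-x)\ge0\qquad\text{for all }y.$$

There is no solution if $\xi<0$, or if $\xi=\eta$ and $\bar x\ne0$.

## 5 Metric evolutions

### 5.1 Relaxed solutions

In this subsection we assume (Q) and (J₀), and we fix $x_0\in D$.

A *test* is a pair $(\zeta,y)$ with $y\in D$ and $0\le\zeta\in C^2_c([0,\infty))$. A *mixed curve* is a piecewise constant map $t\mapsto\nu_t\in\mathcal P_f$ with finitely many pieces. Its defect in (EVI) is

$$R_{\zeta,y}(\nu):=-\int_0^\infty\!\!\int\big[\zeta'(t)q(z,y)+\zeta(t)b^\kappa(y,z)\big]\,d\nu_t(z)\,dt-\zeta(0)q(x_0,y).$$

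**Lemma 5.1.** *Given tests $(\zeta_j,y_j)_{j\le J}$ and $\varepsilon>0$, some mixed curve satisfies $R_{\zeta_j,y_j}(\nu)<\varepsilon$ for all $j$.*

*Proof.* The vectors $(R_{\zeta_j,y_j}(\nu))_j$ form a convex subset of $\mathbb R^J$. If the claim fails, separation gives a probability vector $\alpha$ with $\sum_j\alpha_jR_{\zeta_j,y_j}(\nu)\ge\varepsilon$ for every mixed curve.

For $0<h<1$ and integers $k\ge0$, put

$$w_j^k:=\frac{\alpha_j}h\int_{kh}^{(k+1)h}\zeta_j\,dt,\qquad\Phi_k:=\sum_jw^k_j\,q(\cdot,y_j),\qquad m_k:=\inf_D\Phi_k .$$

If all $w^k_j$ vanish, take $z_k=x_0$. Otherwise apply (J₀), with tolerance $h^2$, to the normalization of $\sum_jw^k_j\delta_{y_j}$. In both cases we obtain $z_k\in D$ with

$$\Phi_k(z_k)\le m_k+O(h^2),\qquad\sum_jw_j^k\,b^\kappa(y_j,z_k)\ge-O(h^2).$$

These points lie in a fixed bounded set, because $\min_jq(z_k,y_j)\le\max_jq(x_0,y_j)+1$.

Let $\nu_t=\delta_{z_k}$ on $[kh,(k+1)h)$. We have

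$$\alpha_j\big(\zeta_j((k+1)h)-\zeta_j(kh)\big)=w_j^{k+1}-w_j^k+O(h^2),\qquad\alpha_j\zeta_j(0)=w^0_j+O(h).$$

Only $O(1/h)$ indices $k$ contribute. Therefore

$$\begin{aligned}\sum_j\alpha_jR_{\zeta_j,y_j}(\nu)&\le\sum_k\big(\Phi_k(z_k)-\Phi_{k+1}(z_k)\big)-\Phi_0(x_0)+O(h)\\&\le\sum_k(m_k-m_{k+1})-m_0+O(h)=O(h).\end{aligned}$$

For small $h$ this is a contradiction. ∎

For each nonempty finite set $i$ of tests, let $\nu^i$ be given by Lemma 5.1 with $\varepsilon_i=1/\#i$. Fix an ultrafilter containing all the sets $\{i:i\supset i_0\}$, and write $\lim_i$ for limits along it. Let $\mathcal R(t,h)$ be the set of smooth probability densities with compact support in $(t,t+h)$.

A *relaxed solution* is a family $(Q_t,C_t)_{t\ge0}$ of moment pairs such that $Q_t(y)$ is $C^2$ in $t$, the functions $Q_t,\partial_tQ_t,\partial_t^2Q_t$ are bounded for $(t,y)$ in bounded sets, and

$$\partial_tQ_t+C_t\le2\lambda Q_t\qquad\text{on }D.\tag{5.1}$$

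**Proposition 5.2.** *For $t\ge0$ and $\rho\in\mathcal R(t,h)$, the limit*

$$(Q^\rho,C^\rho):=\lim_i\int\rho(s)\,(Q_{\nu^i_s},C_{\nu^i_s})\,ds$$

*is a moment pair. For $\rho\in\mathcal R(0,h)$, the pairs associated with the translates $\rho(\cdot-t)$ form a relaxed solution, and $Q^\rho(x_0)\le Khe^{Kh}$ with $K=K_{x_0}$.*

*Proof.* If $(\zeta,y)\in i$, then (2.1) gives

$$\int\Big[-\zeta'Q_{\nu_t^i}(y)+\zeta\,\big(C_{\nu^i_t}-2\lambda Q_{\nu^i_t}\big)(y)\Big]dt\le\zeta(0)q(x_0,y)+\varepsilon_i.\tag{5.2}$$

By (Q), it follows that

$$\int(-\zeta'-K_y\zeta)\,Q_{\nu^i_t}(y)\,dt\le\zeta(0)q(x_0,y)+K_y\int\zeta\,dt+\varepsilon_i.\tag{5.3}$$

The function $\zeta=e^{-(K_y+1)t}(T-t)_+^3$ satisfies $-\zeta'-K_y\zeta\ge\zeta$. So, on each bounded time interval, $Q_{\nu^i_t}(y)$ is bounded in $L^1$ for all sufficiently large $i$. By (5.2) and (Q), the same holds for $C_{\nu^i_t}(y)$. Along the ultrafilter, both therefore converge weakly\* to Radon measures on $[0,\infty)$.

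Thus $(Q^\rho,C^\rho)$ is finite. It is a moment pair because $\int\rho(s)\nu^i_s\,ds\in\mathcal P_f$. Convolutions of Radon measures with $\rho$ are smooth in $t$. The bounds on their derivatives are uniform for bounded $y$, since $Q_\nu(y)\le2Q_\nu(x_0)+2q(x_0,y)$.

Taking $\zeta=\rho(\cdot-t)$ in (5.2) gives (5.1). Taking $y=x_0$ and $\zeta(t)=e^{-Kt}\int_t^\infty\rho$ in (5.3) gives the bound on $Q^\rho(x_0)$. ∎

### 5.2 Generation of the flow under (J)

**Lemma 5.3 (Variance estimate).** *Under (J), every relaxed solution satisfies $\inf Q_t\le e^{2\lambda t}\inf Q_0$.*

*Proof.* Put $m(t):=\inf Q_t$ and work on a bounded time interval. By (2.3), the points with $Q_t\le m(t)+1$ lie in a fixed bounded set. Hence $m$ is Lipschitz. Let $y$ be given by (J) for $(Q_t,C_t)$ and $\varepsilon\le1$. Taylor's formula and (5.1) give, for $s>0$,

$$m(t+s)\le Q_{t+s}(y)\le Q_t(y)+s\big(2\lambda Q_t(y)+\varepsilon\big)+O(s^2),$$

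with a remainder that is uniform in $\varepsilon$. Letting $\varepsilon\downarrow0$ and then $s\downarrow0$ yields $m'\le2\lambda m$ almost everywhere. ∎

For $y\in D$, let $\bar b^\kappa(y,\cdot):\overline D\to[-\infty,\infty)$ be the smallest upper semicontinuous function that dominates $b^\kappa(y,\cdot)$ on $D$. By (2.1), (A2) and (Q),

$$\bar b^\kappa(y,x)\le2\lambda q(x,y)-b^\kappa(x,y)\le K_y(1+q(x,y)).\tag{5.4}$$

**Theorem 5.4.** *Assume (Q) and (J). Then part 1 of Theorem 1.3 holds, and the solutions satisfy*

$$q(\mathsf x(t),y)-q(\mathsf x(s),y)\le\int_s^t\bar b^\kappa(y,\mathsf x(r))\,dr\qquad(0\le s\le t,\ y\in D).\tag{5.5}$$

*Proof.*

**Step 1. Contraction.** Let $\mathsf x,\mathsf y$ be weak dual solutions, let $0<\theta<1$, and put $\mu_s:=(1-\theta)\delta_{\mathsf x(s)}+\theta\delta_{\mathsf y(s)}$. For $\rho\in\mathcal R(0,h)$, consider

$$(Q_t,C_t):=\int\rho(s-t)\,(Q_{\mu_s},C_{\mu_s})\,ds .$$

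These are moment pairs, because the mean of an integrable $\mathbb R^n$-valued function lies in the closed convex hull of its values. By (1.1), they form a relaxed solution.

As $h\downarrow0$, the functions $\sqrt{Q_t}$ converge uniformly to $\sqrt{Q_{\mu_t}}$. The triangle inequality and Lemma 5.3 then give

$$\theta(1-\theta)\,q(\mathsf x(t),\mathsf y(t))\le\inf Q_{\mu_t}\le e^{2\lambda t}\inf Q_{\mu_0}\le e^{2\lambda t}\theta\,q(\mathsf x(0),\mathsf y(0)).$$

Dividing by $\theta$ and letting $\theta\downarrow0$ proves (1.2), and hence uniqueness.

**Step 2. Construction of the curve.** Let $x_0\in D$ and $T>0$. By Proposition 5.2 and Lemma 5.3, there is a constant $A$ such that

$$\inf Q^\rho\le Ah\qquad\text{for all }\rho\in\mathcal R(t,h),\ t\le T,\ h\le1 .$$

Put $\ell^\rho:=\sqrt{2Q^\rho}$. For $\rho,\rho'\in\mathcal R(t,h)$, apply this bound to $(\rho+\rho')/2$ and use (2.3). We obtain

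$$\sup|\ell^\rho-\ell^{\rho'}|\le\inf(\ell^\rho+\ell^{\rho'})\le\sqrt{8Ah}.$$

So, for fixed $t$, the functions $\ell^\rho$ converge uniformly as $h\downarrow0$. The limit satisfies (2.3) and has infimum $0$. It therefore equals $d(\mathsf x(t),\cdot)$ for some $\mathsf x(t)\in\overline D$, and

$$|\ell^\rho-d(\mathsf x(t),\cdot)|\le\sqrt{8Ah}\qquad\text{for all }\rho\in\mathcal R(t,h).\tag{5.6}$$

The bound on $Q^\rho(x_0)$ gives $\mathsf x(0)=x_0$. Letting $\rho$ concentrate at $s\in(t,t+h)$ in (5.6) gives $d(\mathsf x(s),\mathsf x(t))\le\sqrt{8Ah}$. Thus $\mathsf x$ is continuous.

**Step 3. Passage to the limit.** By Step 2, for $\rho\in\mathcal R(t,h)$,

$$\lim_i\int\rho(s)\,Q_{\nu^i_s}(\mathsf x(s))\,ds\le2Q^\rho(\mathsf x(t))+8Ah\le16Ah .$$

Let $0\le\zeta\in C_c^\infty(0,\infty)$. Using a partition of unity of mesh $h$ and letting $h\downarrow0$, we get $\lim_i\int\zeta(s)Q_{\nu_s^i}(\mathsf x(s))\,ds=0$. By the Cauchy–Schwarz inequality,

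$$\lim_i\int\chi(s)\int f\,d\nu^i_s\,ds=\int\chi(s)f(\mathsf x(s))\,ds\tag{5.7}$$

whenever $\chi\in C_c(0,\infty)$ and $f$ is either Lipschitz or of the form $q(\cdot,y)$.

The function $f=K_y(1+q(\cdot,y))-\bar b^\kappa(y,\cdot)$ is nonnegative and lower semicontinuous. It is an increasing limit of Lipschitz functions, so (5.7) holds for it with "$\ge$" when $\chi=\zeta$. Since $\lim_iR_{\zeta,y}(\nu^i)\le0$, we conclude that

$$-\int\zeta'(s)\,q(\mathsf x(s),y)\,ds\le\int\zeta(s)\,\bar b^\kappa(y,\mathsf x(s))\,ds .$$

As $\mathsf x$ is continuous, this is (5.5). By (5.4), it implies (1.1).

Finally, approximate any $x_0\in\overline D$ by points of $D$. By Step 1, the corresponding solutions converge locally uniformly. Inequality (5.5) passes to the limit by (5.4) and Fatou's lemma. ∎

### 5.3 From frozen flows to (J)

If $Q$ had a minimizer $x\in D$, the flow of $b(\cdot,x)$ starting at $x$ would give $C(x)\ge0$ at once. Without a minimizer, we descend along frozen flows. Dissipativity makes the descent converge, through Lemma A.1.

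**Proposition 5.5.** *If every frozen energy generates an $\mathrm{EVI}_\kappa$ flow, then (J) holds.*

*Proof.* A trajectory $u$ of the flow of $b(\cdot,w)$ satisfies, for $y\in D$,

$$q(u(t),y)-q(u(0),y)\le\int_0^t\big[b(y,w)-b(u(r),w)-\kappa q(u(r),y)\big]dr.\tag{5.8}$$

Integrate in $y$ against $\nu\in\mathcal P_f$ and pass to the closure. For every moment pair $(Q,C)$ we get

$$Q(u(t))-Q(u(0))\le\int_0^t\big[C(w)+\kappa Q(w)-\kappa Q(u(r))-b(u(r),w)\big]dr.\tag{5.9}$$

Suppose that (J) fails for $(Q,C)$ and $\varepsilon$. Put $Q_*:=\inf Q+\varepsilon$ and $S:=\{x\in\overline D:Q(x)\le Q_*\}$. Then $C<-\varepsilon$ on $S\cap D$, and $q\le4Q_*$ on $S\times S$.

**Step 1. Returning to a complete subset of $D$.** Fix $o\in D$ and set

$$V:=b(\cdot,o),\qquad R:=C(o)+\kappa Q(o)+|\kappa|(Q_*+1)+1,\qquad Z:=S\cap\{V\le R\}.$$

The set $Z$ is closed, bounded and contained in $D$.

From $z\in S\cap D$, run the flow $u$ of $V$ until the first time $\sigma$ at which $V(u)\le R$ or $Q(u)\ge Q_*+1$. By (5.9), $Q(u(t))\le Q(z)-t$ up to that time. Hence $\sigma$ is finite, $u([0,\sigma])\subset S$, and $z':=u(\sigma)\in Z$. In particular $Z\neq\emptyset$. Using also (5.8),

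$$Q(z')\le Q(z)-\sigma,\qquad q(z',y)-q(z,y)\le4|\kappa|Q_*\sigma\quad(y\in Z).\tag{5.10}$$

**Step 2. One descent step.** Let $x\in Z$, and let $u$ be the flow of $b(\cdot,x)$ from $x$. For small $r$, we have $b(u(r),x)\ge-\varepsilon/4$ by (A2), and $|\kappa|\,|Q(u(r))-Q(x)|\le\varepsilon/4$ by continuity. So (5.9) gives $Q(u(t))\le Q(x)-\varepsilon t/2$ for small $t$.

Fix such a time $h(x)>0$ with $z:=u(h(x))\in D$. Let $x^+:=z'\in Z$ be given by Step 1, and put

$$g(x):=Q(x)-Q(x^+)\ge\varepsilon h(x)/2+\sigma>0 .$$

Let $\beta:=b-\eta q$, so that $\beta(x,y)+\beta(y,x)\le0$. By (5.8) and (5.10), there is a constant $A$, independent of $x$, such that

$$q(x^+,y)-q(x,y)\le h(x)\beta(y,x)+A\,g(x)\qquad(x,y\in Z).\tag{5.11}$$

**Step 3. Nearly maximal steps.** Let $\Lambda>0$ be a common Lipschitz constant on $Z$ for $Q$ and for the functions $q(\cdot,y)$, $y\in Z$. Start from any $x_1\in Z$. Given $x_n$, the set

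$$E_n:=\{w\in Z:\ 2\Lambda\,d(w,x_n^+)\le g(w)\}$$

contains $x_n^+$. Choose $x_{n+1}\in E_n$ with $g(x_{n+1})\ge\frac12\sup_{E_n}g$, which is possible since $g\le\varepsilon$. Write $g_n=g(x_n)$ and $h_n=h(x_n)$.

We have $Q(x_{n+1}^+)\le Q(x_n^+)-g_{n+1}/2$. So $\sum g_n$ and $\sum h_n$ are finite. By (5.11),

$$q(x_{n+1},x_m)-q(x_n,x_m)\le h_n\beta(x_m,x_n)+Ag_n+g_{n+1}/2\qquad\text{for all }n,m .$$

Lemma A.1 shows that $x_n$ converges to some $x_\infty\in Z$. Taking $x=y=x_n$ in (5.11) shows that $x_n^+\to x_\infty$ as well. Since $g(x_\infty)>0$, we have $x_\infty\in E_n$ for all large $n$. Then $g_{n+1}\ge g(x_\infty)/2$ for all large $n$, which contradicts $\sum g_n<\infty$. ∎

### 5.4 Characterization of gradient flows

Write $|\partial\varphi|(x):=\limsup_{y\to x}(\varphi(x)-\varphi(y))_+/d(x,y)$. The next lemma says that, for a Jensen energy, every nearly steepest descent satisfies the EVI to first order.

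**Lemma 5.6.** *Let $\varphi$ be $\kappa$-Jensen, let $x\in D$, and suppose $s:=|\partial\varphi|(x)<\infty$. Let $h_n\downarrow0$ and $x_n\in D$ satisfy*

$$d(x_n,x)\le sh_n+o(h_n),\qquad\varphi(x_n)\le\varphi(x)-s^2h_n+o(h_n).$$

*Then, uniformly in $y\in D$,*

$$q(x_n,y)-q(x,y)\le h_n\big[\varphi(y)-\varphi(x)-\kappa q(x,y)\big]+o(h_n)(1+d(x,y)).\tag{5.12}$$

*Proof.* Normalize $\varphi(x)=0$ and write $h=h_n$. By Lemma 2.1, Proposition 5.2 applies to $b_\varphi$. For each $n$ it gives a relaxed solution such that $\ell_t:=\sqrt{2Q_t}$ satisfies $\ell_0(x)\le h^2$.

Here $C_t=\mathcal E_t-\varphi-\kappa Q_t$, where the number $\mathcal E_t$ is the limit of the integrals of $\varphi$ against the approximating measures. So (5.1) reads

$$\partial_tQ_t(y)+\kappa Q_t(y)\le\varphi(y)-\mathcal E_t.\tag{5.13}$$

Let $s'>s$. By Lemma 2.1 and the definition of the slope, $\varphi\ge-s'd(x,\cdot)-Kq(x,\cdot)$ for some $K$. Hence

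$$\mathcal E_t\ge-s'\ell_t(x)-KQ_t(x).$$

With $y=x$, (5.13) now gives $\ell_t(x)\le(h^2+s't)e^{(K+|\kappa|)t}$. Since $s'>s$ is arbitrary, uniformly for $t\le h$,

$$\ell_t(x)\le st+o(h),\qquad\mathcal E_t\ge-s^2t-o(h).\tag{5.14}$$

Integrate (5.13) over $[0,h]$ with $y=x_n$. On this interval $Q_t(x_n)=O(h^2)$, so

$$Q_h(x_n)\le\tfrac12s^2h^2-s^2h^2+\tfrac12s^2h^2+o(h^2)=o(h^2).$$

By (2.3), we therefore have, uniformly in $y$ and $t\le h$,

$$\ell_h(y)=d(x_n,y)+o(h),\qquad\ell_0(y)=d(x,y)+o(h),\qquad\ell_t(y)=d(x,y)+O(h).$$

Integrating (5.13) over $[0,h]$ for general $y$, and using these relations and (5.14), gives (5.12). ∎

*Proof of Theorem 1.2.* If $\varphi$ generates a flow, Proposition 5.5 gives (J) for $b_\varphi$. In particular $\varphi$ is $\kappa$-Jensen.

Conversely, let $\varphi$ be $\kappa$-Jensen. By Theorem 5.4, it suffices to verify (J) for $b_\varphi$. Let $(Q,C)$ be a moment pair. Lemma 2.1 and (2.3) give $\varphi\ge-K(1+Q)$. So, for small $\sigma>0$, the energy $F:=Q+\sigma\varphi$ is bounded from below. Ekeland's principle [Ek] provides $x=x_\sigma\in D$ with

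$$F(x)\le\inf F+\sigma,\qquad F\ge F(x)-\sigma^2d(x,\cdot).\tag{5.15}$$

The first inequality and the lower bound on $\varphi$ show that $Q(x_\sigma)\to\inf Q$ as $\sigma\downarrow0$. The second shows that

$$s:=|\partial\varphi|(x)\le\big(\sqrt{2Q(x)}+\sigma^2\big)/\sigma .$$

If $s>0$, choose $x_n\to x$ realizing the slope and put $h_n=d(x_n,x)/s$. If $s=0$, take $x_n=x$ and $h_n=1/n$. Integrate (5.12) against $\nu\in\mathcal P_f$ and pass to the closure. Since the remainder is uniform in $y$, we obtain

$$Q(x_n)-Q(x)\le h_nC(x)+o(h_n).$$

By (5.15), the left side is at least $-\sigma^2sh_n-o(h_n)$. Therefore

$$C(x_\sigma)\ge-\sigma\big(\sqrt{2Q(x_\sigma)}+\sigma^2\big).$$

The right side tends to $0$ with $\sigma$, which proves (J). ∎

### 5.5 Well-posedness of the continuous EVI

*Proof of Theorem 1.3.*

**Part 1** follows from Lemma 2.1, Theorem 1.2, Proposition 5.5 and Theorem 5.4.

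For the other parts, let $\mathsf x$ be a weak dual solution. By (1.1) and (Q), the function $q(\mathsf x(\cdot),y)$ is locally the sum of a nonincreasing function and a linear one. It is thus differentiable almost everywhere. By (1.1) and (A2), its upper right derivative satisfies, at every $t\ge0$,

$$\tfrac{d^+}{dt}q(\mathsf x(t),y)\le2\lambda q(\mathsf x(t),y)-b^\kappa(\mathsf x(t),y).\tag{5.16}$$

**Part 2.** Under (U) we have $\bar b^\kappa=b^\kappa$ on $D\times D$, so (5.5) gives (EVI).

Assume (G). Fix $t$ with $x:=\mathsf x(t)\in D$. For $y=x$, the required inequality is (5.16). For $y\neq x$, let $(z_\theta)$ be the geodesic in (G). The point $z_\theta$ minimizes $Q_\nu$ for $\nu=(1-\theta)\delta_x+\theta\delta_y$. As in [DS], apply (5.9) with $u(0)=w=z_\theta$, divide by the time, and let it tend to $0$. This gives $C_\nu(z_\theta)\ge0$, that is,

$$(1-\theta)b^\kappa(x,z_\theta)+\theta\,b^\kappa(y,z_\theta)\ge0 .$$

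By the triangle inequality, $d(\cdot,y)-d(x,y)\le d(\cdot,z_\theta)-d(x,z_\theta)$. Since $d(x,z_\theta)=\theta d(x,y)$, inequality (5.16) yields

$$\tfrac{d^+}{dt}q(\mathsf x(t),y)\le\tfrac1\theta\tfrac{d^+}{dt}q(\mathsf x(t),z_\theta)\le2\lambda\theta\,q(x,y)+\frac{b^\kappa(y,z_\theta)}{1-\theta}.$$

Letting $\theta\downarrow0$ proves (EVI).

**Part 3.** Let $v^+(t)$ and $v^-(t)$ be the upper and lower limits of $d(\mathsf x(t+h),\mathsf x(t))/h$ as $h\downarrow0$.

Suppose $\mathsf x(t)\in D$ and $s'>\Delta(\mathsf x(t))$. By (1.1) with $y=\mathsf x(t)$, the function $f(h)=d(\mathsf x(t+h),\mathsf x(t))$ satisfies $\frac12f(h)^2\le s'\int_0^hf$ for small $h$. Hence $f(h)\le s'h$, and so $v^+(t)\le\Delta(\mathsf x(t))$.

Apply this at $t=0$, and use (1.2) for the curves $\mathsf x$ and $\mathsf x(\cdot+h)$. It follows that $\mathsf x$ is locally Lipschitz, with $v^+(t)\le e^{\lambda t}\Delta(x_0)$.

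The left side of (5.16) is at least $-v^-(t)\,d(\mathsf x(t),y)$. So $\mathsf x(t)\in D$ for every $t$, and

$$\hat\Delta(\mathsf x(t))\le v^-(t)\le v^+(t)\le\Delta(\mathsf x(t)).$$

It remains to prove (EVI) under (M). Fix $t$ and put $x=\mathsf x(t)$. The four quantities above now have a common finite value $s$. Inequality (1.1) with $y=x$ gives

$$\int_0^hb(\mathsf x(t+r),x)\,dr\le-\tfrac12s^2h^2+o(h^2).$$

Hence there are $h_n\downarrow0$ with $b(\mathsf x(t+h_n),x)\le-s^2h_n+o(h_n)$. Apply Lemma 5.6 to $\varphi=b(\cdot,x)$ and $x_n=\mathsf x(t+h_n)$. It shows that the lower right derivative of $q(\mathsf x(\cdot),y)$ at $t$ is at most $b^\kappa(y,x)$. This proves (EVI). Uniqueness follows from part 1. ∎

### 5.6 The role of the assumptions

**Example 5.7 (Some continuity is needed for (EVI)).** On $\mathbb R$, let $b(y,x)=A(x)(y-x)$, where $A=1$ on $[0,\infty)$ and $A=-1$ elsewhere. Here $\kappa=\eta=0$ and $\Delta(0)=1$. The weak dual solution from $0$ is constant, and it violates (EVI) for $y<0$.

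One might hope to replace the hypothesis on the frozen energies by condition (J₀) for $b$ itself. This gives an exact criterion in the compact continuous case, but not in general.

**Proposition 5.8.** *Assume (Q) and (U). Call $b$ solvable if a continuous curve satisfying (5.5) starts from each point of $D$.*

1. *If $b$ is solvable, then (J₀) holds.*
2. *The converse holds if $D$ is compact and $b$ is continuous.*
3. *The converse fails for some continuous antisymmetric $b$ on a Banach space.*

*Proof.* (1) Given $\nu\in\mathcal P_f$, start a solution at a point $x_0$ with $Q_\nu(x_0)\le\inf Q_\nu+h^2$. Then

$$-h^2\le Q_\nu(\mathsf x(t))-Q_\nu(x_0)\le\int_0^tC_\nu(\mathsf x(r))\,dr .$$

Since $C_\nu\le K(1+Q_\nu)$, Gronwall's lemma gives $Q_\nu(\mathsf x(t))\le\inf Q_\nu+O(h)$ on $[0,h]$. Also $C_\nu(\mathsf x(r))\ge-h$ for some $r\le h$ with $\mathsf x(r)\in D$. Let $h\downarrow0$.

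(2) By equicontinuity, moment pairs are uniform limits of pairs $(Q_\nu,C_\nu)$. So (J₀) implies (J), and Theorem 5.4 applies.

(3) Let $X=D$ be $c_0$ with an equivalent Fréchet differentiable norm, which exists because the dual is separable. The derivative $\mathsf j:X\to X^*$ of $\frac12\|\cdot\|^2$ is continuous, odd and positively homogeneous. Choose $v\in X^{**}\setminus X$, and put

$$b(y,x):=\langle v,\mathsf j(x-y)\rangle,\qquad\kappa=\eta=0 .$$

Then $C_\nu=\langle v,Q_\nu'\rangle$. Ekeland's principle gives almost minimizers of $Q_\nu$ with small derivative, so (J₀) holds.

Suppose $\mathsf x$ satisfies (5.5). Use it on $[0,1]$ with $y=\pm Rw$, divide by $R$, and let $R\to\infty$. This gives

$$\langle\mathsf j(w),\mathsf x(1)-\mathsf x(0)\rangle=\langle v,\mathsf j(w)\rangle\qquad\text{for all }w\in X.$$

The range of $\mathsf j$ is the set of norm-attaining functionals, which is dense in $X^*$ by the Bishop–Phelps theorem. Thus $v=\mathsf x(1)-\mathsf x(0)\in X$, a contradiction. ∎

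We leave open whether (J) is necessary for solvability in general, and whether $\{\Delta<\infty\}$ is dense in $D$ under the hypotheses of Theorem 1.3. None of our proofs uses this density.

## 6 Multispecies systems and curvature bounds

Let $X=\prod_{i=1}^NX^{(i)}$ be a product of complete metric spaces, with $d^2=\sum_id_i^2$ and $D=\prod_iD^{(i)}$. Given $F^{(i)}:D\to\mathbb R$, the bifunction of the coupled system is

$$b(y,x)=\sum_{i=1}^N\big(F^{(i)}(y^{(i)},x^{(-i)})-F^{(i)}(x)\big).$$

**Corollary 6.1.** *Suppose that $b$ satisfies (A1), and that each $F^{(i)}(\cdot,x^{(-i)})$ is an energy on $X^{(i)}$, with domain $D^{(i)}$, that generates an $\mathrm{EVI}_\kappa$ flow. Then the conclusions of Theorem 1.3 hold.*

*If moreover $\kappa>\eta_+$ and one of (U), (G), (M) holds, the game $(F^{(i)})$ has a unique Nash equilibrium $x_*$. Every solution satisfies $d(\mathsf x(t),x_*)\le e^{\lambda t}d(\mathsf x(0),x_*)$.*

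*Proof.* Condition (A2) holds. Summing the single-species inequalities shows that the product of the flows is an $\mathrm{EVI}_\kappa$ flow of $b(\cdot,x)$. So Theorem 1.3 applies.

If $\lambda<0$, the time-$t$ maps for $t>0$ are commuting strict contractions of $\overline D$. They have a unique common fixed point $x_*$. By (1.1), $x_*\in D$ and $\hat\Delta(x_*)=0$. Part 2 or part 3 of Theorem 1.3 then gives $b(\cdot,x_*)\ge\kappa q(\cdot,x_*)\ge0$. So $x_*$ is a Nash equilibrium.

Conversely, a Nash equilibrium has $\Delta=0$. It is therefore stationary by part 3, and equals $x_*$. ∎

The corresponding statement in [CHS, Corollary 6.4] requires $\kappa>2\eta_+$. In Corollary 6.1 each species may have its own geometry. For example, a factor may be a complete $\mathrm{CAT}(k)$ space with geodesically $\kappa$-convex energies [GN], or one of the spaces treated in [La]. The first case includes the Fisher–Rao geometry, which [CHS] singles out as an obstacle to its method.

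For the last application, let $(M,d_M,\mathfrak m)$ be a complete separable geodesic space. Suppose that $\mathfrak m$ has full support and satisfies $\mathfrak m(B_r(o))\le Ce^{cr^2}$ for all $r>0$. The entropy $\mathrm{Ent}_{\mathfrak m}$ is then an energy on $(\mathcal P_2(M),W_2)$. The space is $\mathrm{RCD}(K,\infty)$ exactly when the entropy generates an $\mathrm{EVI}_K$ flow [AGS2, AGMR].

The condition $\mathrm{BCD}(K,\infty)$ of [HLZ] asks that every finitely supported probability $\Omega$ on $\mathcal P_2(M)$ have a barycenter $\bar\mu$ with

$$\mathrm{Ent}_{\mathfrak m}(\bar\mu)\le\int\mathrm{Ent}_{\mathfrak m}\,d\Omega-\frac K2\int W_2^2(\bar\mu,\mu)\,d\Omega(\mu).$$

It makes the entropy $K$-Jensen. Theorem 1.2 therefore gives the dimension-free counterpart of the theorem of Han and Liu [HL], without doubling or Poincaré assumptions.

**Corollary 6.2.** *Such a space is $\mathrm{RCD}(K,\infty)$ if and only if $\mathrm{Ent}_{\mathfrak m}$ is $K$-Jensen. In particular, $\mathrm{BCD}(K,\infty)$ implies $\mathrm{RCD}(K,\infty)$.*

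## Appendix A. A Cauchy criterion

**Lemma A.1.** *Let $(x_n)$ be a bounded sequence in $X$. Let $h_n>0$ and $e_n\ge0$ be summable, and let the real numbers $\beta_{mn}$ satisfy $\beta_{mn}+\beta_{nm}\le0$. If*

$$q(x_{n+1},x_m)-q(x_n,x_m)\le h_n\beta_{mn}+e_n\qquad\text{for all }n,m,$$

*then $(x_n)$ is Cauchy.*

*Proof.* Put $r_n:=\sum_{j\ge n}e_j$ and $\Psi(n,m):=q(x_n,x_m)+r_n+r_m$. The hypotheses give

$$\frac{\Psi(n+1,m)-\Psi(n,m)}{h_n}+\frac{\Psi(n,m+1)-\Psi(n,m)}{h_m}\le0.\tag{A.1}$$

Fix $k$. Run two independent birth processes from $k$, each jumping from $n$ to $n+1$ after an exponential time of mean $h_n$. By (A.1), $\Psi$ is a supermartingale along the successive jumps of the pair.

For $p>k$, stop when one process first reaches $p$, and let $L_p$ be the state of the other. This takes at most $2(p-k)$ jumps. Hence

$$\mathbb E\,q(x_p,x_{L_p})\le\Psi(k,k)=2r_k .$$

Since $\sum h_n<\infty$, both processes explode in finite time almost surely. The explosion times are independent and have no atoms, so they differ almost surely. Thus $L_p$ is eventually equal to a finite random index $L$, namely the state of the slower process just before the first explosion.

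Bounded convergence gives $\limsup_p\mathbb E\,q(x_p,x_L)\le2r_k$. Since $q(x_p,x_{p'})\le2q(x_p,x_L)+2q(x_{p'},x_L)$, we obtain

$$\limsup_{p,p'\to\infty}q(x_p,x_{p'})\le8r_k .$$

Let $k\to\infty$. ∎
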